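# The cluster-size distribution for site percolation on the UIPT and on hyperbolic triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For site percolation on the uniform infinite planar triangulation (UIPT), we find sharp asymptotics, at every $p\in(0,1)$, for the probability that the root cluster has exactly $n$ vertices. We prove a local limit theorem in the critical window $p-\frac12\asymp n^{-2/7}$ and obtain the exponents $\gamma=3$ and $\Delta=7/2$. We also compute the percolation probability and the subcritical mean cluster size exactly for all planar stochastic hyperbolic triangulations, the UIPT included.

## 1. Results

Triangulations may have loops and multiple edges. For $m\in[0,1)$ put
$$\tau=1-m^2,\qquad \kappa=\sqrt{1+2\tau},\qquad \lambda=\frac{\tau}{4\kappa^3}.$$
Let $\mathbb T_\lambda$ be the Markovian triangulation of the plane with parameter $\lambda$ [Cu, Bu]. It is the UIPT for $m=0$ and is hyperbolic for $m>0$.

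Colour the vertices independently, black with probability $p\in(0,1)$. As in [M], condition both ends of the root edge to be black. Let $V$ be the number of vertices in the black cluster of the root, and set
$$q=1-p,\qquad \varepsilon=2p-1,\qquad \Lambda=2\kappa-(2+\tau)q,\qquad \theta=\mathbb P_p(V=\infty).$$

### Previous results

On the UIPT, Angel [A] proved that $p_c=1/2$. Bernardi, Curien and Miermont [BCM] proved that $V$ has an exponential tail for $p<1/2$. Curien and Kortchemski [CK] obtained critical and near-critical exponents for cluster perimeters.

The best results on $V$ that I know of are due to Ménard [M]. He computed $\theta$ on the UIPT, deduced $\beta=1/2$, and proved $\mathbb P_{1/2}(V\ge n)\sim\mathrm{const}\cdot n^{-1/7}$. He notes that his argument does not give $\mathbb P_{1/2}(V=n)$. Albenque and Ménard [AM] proved analogous tail estimates for Ising clusters. In the hyperbolic setting, Ray [R] found the percolation thresholds of the half-planar models.

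### New results

Let
$$F(s)=\varepsilon+\frac{(s^2-m^2)(s+\varepsilon)}{1-s^2}.$$
Let $s_+$ be the largest critical point of $F$ in $(-1,1)$, let $s_-$ be its critical point in $(1,\infty)$, and put $a_\pm=F(s_\pm)$.

**Theorem 1.** Let $m\in[0,1)$ and $p_c=(1-m)/2$.

(a) For $p\le p_c$ we have $\theta=0$. For $p>p_c$,
$$\theta=\frac{2\kappa+\varepsilon+\frac12(a_++a_-)}{2p\Lambda}\cdot\frac{\sqrt{(\varepsilon-a_+)(\varepsilon-a_-)}}{m},$$
where $\sqrt{\varepsilon-a_+}/m$ is read as $\sqrt\varepsilon$ when $m=0$.

(b) For $p<p_c$,
$$\mathbb E_p[V]=\frac\tau\Lambda\sum_\pm\frac{\kappa+\frac14(3a_\pm+a_\mp)}{s_\pm(s_\pm^2-m^2)}.$$

(c) Near $p_c$ these quantities are asymptotic to positive multiples of $(p-p_c)^\beta$ and $(p_c-p)^{-\gamma}$. Here $(\beta,\gamma)=(\frac12,3)$ if $m=0$, and $(\beta,\gamma)=(1,1)$ if $m>0$.

The next two theorems concern the UIPT. Define
$$\ell_0=\frac{3\sqrt3}2,\qquad b=\frac{\sqrt{\ell_0}}\pi,\qquad \omega=\frac5{16-4\sqrt3},\qquad b_0=\frac{12\,b\sqrt\pi\,\Gamma(5/6)}{7\,\Gamma(1/3)}.$$

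**Theorem 2.** Let $m=0$, fix $p$, and let $n\to\infty$.

(a) If $p<1/2$, then $\mathbb P_p(V=n)\sim B\,n^{-1}g_*^{-n}$ for some $B=B(p)>0$ and $g_*=g_*(p)>1$. As $p\uparrow1/2$,
$$\log g_*\sim\frac{32b}{105}|\varepsilon|^{7/2},\qquad B\sim\omega b|\varepsilon|^{1/2}.$$

(b) At criticality,
$$\mathbb P_{1/2}(V=n)\sim\frac{\omega\,b_0^{6/7}}{2\Gamma(6/7)}\,n^{-8/7}.$$

(c) If $p>1/2$, then with $r=\cos^3(\frac13\arccos\varepsilon)$,
$$\mathbb P_p(V=n)\sim\frac{r^{1/4}(\sqrt3+\varepsilon-r)(3-4\varepsilon^2+\varepsilon^3/r)}{4\Lambda\sqrt{6\pi p}\;\varepsilon^{5/4}}\;n^{-3/2}.$$

For $\xi\in\mathbb R$ and $z>0$, let $\hat\sigma_\xi(z)$ be the positive root of $\sigma^3-\xi\sigma^2=z$. Continue it analytically to $\mathbb C\setminus(-\infty,0]$. Put $\hat L_\xi=1/(3\hat\sigma_\xi-2\xi)$ and $\zeta_\xi=\frac4{27}\max(-\xi,0)^3$, and define
$$\mathcal M_\xi(\zeta)=\int_0^\infty\frac{\hat L_0(y)-\hat L_\xi(\zeta+y)}{\sqrt y}\,dy,\qquad
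\mathcal N_\xi(\zeta)=\int_0^\infty\frac{\hat L_\xi(\zeta+y)}{\hat\sigma_\xi(\zeta+y)^3\sqrt y}\,dy,\qquad
\Psi_\xi(\zeta)=b\int_{\zeta_\xi}^\zeta\mathcal M_\xi .$$

**Theorem 3.** Let $m=0$.

(a) If $2p-1=\xi n^{-2/7}$, then, locally uniformly in $\xi\in\mathbb R$,
$$n^{8/7}\,\mathbb P_p(V=n)\longrightarrow f(\xi):=\frac{\omega b}{2\pi i}\int_{K-i\infty}^{K+i\infty}\mathcal N_\xi(\zeta)\,e^{\Psi_\xi(\zeta)}\,d\zeta .$$
Here $K$ is any sufficiently large real number. The function $f$ is continuous and strictly positive.

(b) For each integer $k\ge1$, the quantity $|\varepsilon|^{(7k-1)/2}\,\mathbb E_p[V^k]$ has a finite positive limit as $p\uparrow1/2$. Thus the gap exponent is $\Delta=7/2$.

With Ménard's $\beta=1/2$ and $\delta=7$, this establishes the scaling relations $\gamma=\beta(\delta-1)$ and $\Delta=\beta\delta$ on the UIPT.

**Comparison with [M].** Two formulas differ from those printed in the January 2022 arXiv version of [M], which is the version I compared with. Neither difference affects his exponents.

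- For $m=0$, Theorem 1(a) reads $\theta=2\sqrt{\varepsilon r}\,(\sqrt3+\varepsilon-r)/(p\Lambda)$, with $r$ as in Theorem 2(c). His formula has $p\varepsilon$ in place of the term $\varepsilon\sqrt{\varepsilon r}$. The leading term at $p=1/2$ is the same.
- Summing Theorem 2(b) gives the tail constant $\approx1.217$, rather than $0.278$.

The proofs below do not use his computations.

**Method.** We use the gasket decomposition [BBG, CK, BCM] and Ménard's idea of summing over clusters with the cylinder generating function. The main new observation is that all the relevant integrands are sums over two sheets of the curve $X=F(s)$, so the integrals reduce to residues. Lagrange inversion with nonnegative coefficients then gives the local estimates.

## 2. A cubic curve

In partial fractions,
$$F(s)=-s+\frac{p\tau}{1-s}-\frac{q\tau}{1+s}.$$
On $(-1,1)$ the derivative $F'$ is strictly convex and tends to $+\infty$ at both ends, and $F'(0)=-m^2$. So it has zeros $s_*\le0\le s_+$ there, which coincide only when $m=\varepsilon=0$. The other critical points are $s_->1$ and one point of $(-\infty,-1)$.

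Put $X_*=F(s_*)$. Since $F$ has degree three and $F-\varepsilon$ vanishes at $\pm m$ and $-\varepsilon$,
$$a_-<a_+\le\varepsilon\le X_*.$$
We record two further facts.

- If $m>0$, then $F'(m)=2m(m+\varepsilon)/\tau$. Hence $s_+-m$ has the sign of $p_c-p$.
- If $m=0$, the critical points are $0$ and the roots of $s^3-3s=2\varepsilon$, and at these roots $F(s)=-3s/2$. For $\varepsilon>0$ we get $s_+=0$ and $a_+=\varepsilon<X_*$. For $\varepsilon<0$ we get $a_+<\varepsilon=X_*$, with $s_+\sim\frac23|\varepsilon|$ and $\varepsilon-a_+\sim\frac4{27}|\varepsilon|^3$ as $\varepsilon\uparrow0$.

All critical values of $F$ are real, so its inverse branches are analytic in the upper and lower half-planes. Let $s(X)$ and $-\sigma(X)$ be the branches with $s(\infty)=\sigma(\infty)=1$.

The function $s$ maps $(a_+,\infty)$ increasingly onto $(s_+,1)$, and $(-\infty,a_-)$ increasingly onto $(1,s_-)$. Hence it is analytic off $[a_-,a_+]$. Similarly, $\sigma$ is analytic off $[X_*,\infty)$. It satisfies $0<\sigma<1$ on $(-\infty,X_*)$ and $\sigma>m$ on $(-\infty,\varepsilon)$.

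For $X\in(a_-,a_+)$, the three solutions of $F(s)=X$, that is, of
$$s^3+Xs^2-m^2s+\tau\varepsilon-X=0,$$
are $s(X+i0)$, $s(X-i0)$ and $-\sigma(X)$. Write $\tilde u(X)=u(X+i0)+u(X-i0)$, and define
$$U=2\tau-X^2+\sigma^2,\qquad D=\frac{-\sigma'}{\sigma^2-m^2},\qquad u_1=1-s^2,\qquad u_2=\frac{-s'}{s^2-m^2}.$$

**Lemma 4.** On $(a_-,a_+)$ we have $\tilde u_1=U$ and $\tilde u_2=D$. At infinity,
$$u_1=\frac{2p\tau}X+O(X^{-2}),\qquad u_2=-\frac p{X^2}+\frac{pq(2+\tau)}{X^3}+O(X^{-4}).$$

*Proof.* The squares of the three roots $s_i$ sum to $X^2+2m^2$, which gives the first identity.

For the second, consider the form $ds/\big((F(s)-X)(s^2-m^2)\big)$. Its residues at $\pm m$ cancel. For $m=0$, its residue at $0$ vanishes because $F'(0)=0$. The remaining residues give $\sum_i s_i'/(s_i^2-m^2)=0$, as required.

The expansions follow from $1-s=p\tau/X-p\tau(1+q\tau/2)/X^2+O(X^{-3})$. ∎

Given $\mu$ and $r$, we use throughout the notation
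$$X=\mu+2r\cos\alpha,\qquad \langle\,\cdot\,\rangle=\frac1\pi\int_0^\pi\cdot\;d\alpha,\qquad c_\pm=\mu\pm2r,\qquad R=r^2,\qquad \nu=\kappa+\mu,$$
$$M_\pm=\langle U'(X)(1\pm\cos\alpha)\rangle,\qquad N_\pm=\langle D(X)(1\pm\cos\alpha)\rangle,\qquad A=\tfrac12(M_++M_-).$$
Let $Y=\sqrt{(X-c_+)(X-c_-)}$, with $Y\sim X$ at infinity. Then $\langle\cdot\rangle$ is integration against $dX/(\pi|Y|)$ on $[c_-,c_+]$.

**Lemma 5.** Suppose $[c_-,c_+]\supseteq[a_-,a_+]$. Let $u$ be a rational function of $s(X)$ whose boundary values are locally integrable on $(c_-,c_+)$, with $\langle|\tilde u|\rangle<\infty$. Then
$$\tfrac12\langle\tilde u\rangle=[X^{-1}]_\infty\,\frac uY-\sum\operatorname{Res}\frac uY .$$
The first term is a coefficient in the expansion at infinity. The sum runs over the finite poles off $[c_-,c_+]$ and over the two endpoints. At an endpoint, the residue means the coefficient of $(X-c_\pm)^{-1}$ in the Puiseux expansion.

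*Proof.* Shrink a large circle onto the two sides of the interval, keeping circles of radius $\delta$ around the endpoints. As $\delta\to0$, the two sides contribute $\frac12\langle\tilde u\rangle$ to $\frac1{2\pi i}\oint u/Y$. Each small circle contributes the residue plus a series in nonzero powers of $\delta$. The negative powers must cancel, since every other term converges. ∎

Note that $X=F(s)$ and $s'=1/F'(s)$ are rational functions of $s$.

## 3. The generating function of $V$

### Two known inputs

**(I) The law of $\mathbb T_\lambda$** [Bu, §1, with $h=\tau/4$]. The map $\mathbb T_\lambda$ is locally finite and one-ended. If $t$ is a finite rooted triangulation with $|t|$ vertices and one simple hole of perimeter $j$, then $\mathbb P(t\subset\mathbb T_\lambda)=C_j\lambda^{|t|}$.

Let $Z_j$ count triangulations of the simple $j$-gon with weight $\lambda$ per inner vertex. The single edge is included for $j=2$. With $w=(1-\sigma^2)/(4\kappa^2)$,
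$$Z(w):=\sum_jZ_jw^j=\frac w2+\frac\lambda2\Big(\frac{\sigma(\sigma^2-m^2)}\tau-1\Big),\qquad
C(w):=\sum_jC_jw^j=\frac{4\kappa^3w}{\sigma(\sigma^2-m^2)}.$$
In particular, the root edge is a loop with probability $2\lambda C_1Z_1=1-\frac{2+\tau}{2\kappa}$. So our conditioning event has probability $p\Lambda/(2\kappa)$.

**(II) The cylinder formula** [E, §§3.1–3.2]. Give planar maps a weight $v$ per vertex and $Q_k$ per face of degree $k$. Put $Q(x)=\sum_kQ_kx^{k-1}$. Let $(S,T)$ be the least nonnegative solution of the equations of [BDG],
$$S=\langle Q(x)\rangle,\qquad T=v+\sqrt T\,\langle Q(x)\cos\alpha\rangle,\qquad\text{where } x=S+2\sqrt T\cos\alpha.\tag{1}$$
Maps with two distinct, rooted, unweighted faces of degrees $2$ and $k$ have total weight
$$\sum_{j\ge1}j\,\langle x^2\cos j\alpha\rangle\langle x^k\cos j\alpha\rangle=2kT\,\langle x^{k-1}(x+S)\sin^2\alpha\rangle.\tag{2}$$
The equality in (2) is an integration by parts. The formula is an identity of formal series with nonnegative coefficients, so it may be evaluated at nonnegative weights.

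### The law of a finite cluster

**Lemma 6.** Let $\mathfrak m$ be a finite rooted map with at least one edge. Before conditioning, the probability that both ends of the root edge are black and that their cluster is $\mathfrak m$ equals
$$(p\lambda)^{|\mathfrak m|}\sum_{\text{faces }\mathsf f}\delta_{\deg\mathsf f}\prod_{\mathsf f'\ne\mathsf f}Q_{\deg\mathsf f'} .$$
The weights are nonnegative and, with $X=2\kappa x-\kappa$,
$$Q(x)=x^2+\frac{1-\sigma(X)^2}{4\kappa^2},\qquad \sum_k\delta_kx^{k-1}=4\kappa^2D(X).$$
For $x\ge0$, the first series converges when $X<X_*$. The second converges when $X<\varepsilon$, and for all $X<X_*$ if $m=0$.

*Proof.* We use the decomposition of [BCM, §2.2]. A face of degree $k$ of the cluster is either an empty triangle or contains a triangulation with a white, possibly non-simple, boundary of some length $l\ge0$. In the second case, the two boundaries are joined by one of $\binom{k+l-1}{k-1}$ necklaces of triangles.

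Let $w(y)=\sum_lw_ly^{-l-1}$ count the finite inner triangulations, with weight $q\lambda$ per boundary vertex and $\lambda$ per other vertex. Decomposing at the simple component that contains the root edge gives
$$yw=q\lambda+Z(w).$$
By (I), this equation says $F(-\sigma)=\kappa-2\kappa y$. Summing over necklaces gives $Q(x)=x^2+w(1-x)$, which is the stated formula.

By one-endedness, exactly one face of a finite cluster has an infinite filling, and exactly one simple component of that filling is infinite. Removing the interior of this component leaves a finite triangulation with a simple hole. By (I), its probability is obtained by giving that component the weight $C_j$ instead of $Z_j$. The series counting such fillings is therefore
$$\sum_jC_j\frac{\partial w}{\partial Z_j}=\frac{C(w)}{y-Z'(w)}=-\frac{C(w)}w\,w'(y).$$
At $y=1-x$ this equals $4\kappa^2D(X)$.

Convergence follows from Pringsheim's theorem applied to these series in $1/y$. Here $y$ stays positive for $X<X_*$, because $q\lambda/y\le w\le1/(4\kappa^2)$. ∎

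### Reduction to one variable

In (1) take $v=gp\lambda$, $S=\nu/(2\kappa)$ and $T=R/(4\kappa^2)$. Since $U(X)=4\kappa^2(x-Q(x))$, the system becomes
$$\langle U\rangle=0,\qquad g=\frac{r\,\langle U\cos\alpha\rangle}{2p\tau}.\tag{3}$$

For given $R$, let $\mu(R)$ correspond to the least solution $S$ of the first equation. We show in Section 4 that it is finite for some $R>0$. Iterating $S\mapsto\langle Q\rangle$ from $0$ shows that $\nu(R)=\kappa+\mu(R)$ is a power series with nonnegative coefficients. The terms $Q_1$ and $x^2$ of $Q$ give $\nu(0)>0$ and $\nu'(0)\ge1/\kappa$. Consequently, for complex $R$ with $|R|\le\rho$,
$$\max_\alpha|X+\kappa|\le c_+(\rho)+\kappa,\quad\text{with strict inequality unless }R=\rho.\tag{4}$$

The second equation in (3) now defines a function
$$g(R)=\frac{\kappa R}{p\tau}\big(1-\varphi(R)\big),\qquad \varphi(R)=2\langle Q'(x)\sin^2\alpha\rangle.\tag{5}$$
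The series $\varphi$ has nonnegative coefficients, and $\varphi'(0)\ge\kappa^{-2}$. Thus $g$ is strictly concave. The least solution of (1) lies on the interval where $g$ increases.

Open the root edge of the cluster into a face of degree two, and root the face marked in Lemma 6 in one of its $k$ possible ways. Apply (2) and divide by $p\Lambda/(2\kappa)$. On the interval where $g$ increases, this gives
$$\mathbb E_p\big[g(R)^V;\,V<\infty\big]=H(R):=\frac1{2p\Lambda}\big\langle D(X)\,(X+\mu+2\kappa)\,4R\sin^2\alpha\big\rangle.\tag{6}$$
The series $H$ has nonnegative coefficients, and so does $\psi(R)=R/g(R)$.

By Lagrange inversion,
$$\mathbb P_p(V=n)=\frac1{2\pi i\,n}\oint\frac{H'(R)}{g(R)^n}\,dR=\frac{g(\rho)^{-n}}n\,\mathbb E\big[h_{n-\Xi_n}\big].\tag{7}$$
In the last expression:

- $\rho>0$ is any point with $g(\rho)>0$;
- $h_j=\rho^j[R^{j-1}]H'$ for $j\ge1$, and $h_j=0$ otherwise;
- $\Xi_n$ is a random walk whose steps have generating function $\psi(\rho\,\cdot)/\psi(\rho)$.

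The steps are aperiodic, with mean $1-\rho g'(\rho)/g(\rho)$.

We also need the derivatives of these functions. Write
$$r\langle U\cos\alpha\rangle=\frac1{2\pi}\int_{c_-}^{c_+}U'\,|Y|\,dX,\qquad H=\frac1{2\pi p\Lambda}\int_{c_-}^{c_+}D\cdot(X+\mu+2\kappa)\,|Y|\,dX .$$
Their partial derivatives in $c_\pm$ are $\pm rM_\pm/2$ and $\pm r(\nu\pm r)N_\pm/(p\Lambda)$ respectively. Those of $\langle U\rangle$ are $M_\pm/2$. Using $\langle U\rangle=0$ and $c_+'-c_-'=2/r$, we obtain
$$c_\pm'(R)=\pm\frac{M_\mp}{rA},\qquad g'(R)=\frac{M_+M_-}{2p\tau A},\qquad H'(R)=\frac1{p\Lambda A}\sum_\pm(\nu\pm r)N_\pm M_\mp.\tag{8}$$
These identities extend to complex $R$ by analytic continuation.

## 4. Proof of Theorem 1

Take $c_\pm=a_\pm$, and call the corresponding parameters $r_1$ and $R_1$. Lemma 5, applied to $u_1$ and to $u_1\cdot(X-\mu)$, shows that (3) holds with $g=1$.

Next apply it to $u_1'\cdot(X-a_\mp)$. Only the residue at $a_\pm$ contributes, and we get
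$$M_\pm=2s_\pm k_\pm,\qquad k_\pm:=\pm\frac1{r_1}\lim_{X\to a_\pm}Ys'=\sqrt{\frac2{r_1|F''(s_\pm)|}}.\tag{9}$$
The only exception is $M_+$ when $m=\varepsilon=0$. There $u_1'=O(|X|^{-1/3})$ near $a_+=0$, so there is no residue and $M_+=0$. In every case $M_+\ge0$, $M_->0$ and $A>0$.

This solution is the least solution of (1). Indeed, $S=\langle Q\rangle>0$ by the formula for $Q$, so the range of $x$ lies in the disc of convergence. Since $A=2\kappa(1-\langle Q'\rangle)>0$, convexity shows that $S$ is the least solution of the first equation. Finally, $g'(R_1)\ge0$ by (8). Therefore
$$1-\theta=H(R_1).$$
We also record that $\mu'(R_1)=(M_--M_+)/(2r_1A)\le1/r_1$. By positivity of the coefficients,
$$|\mu'(R)|\le1/r_1\qquad(|R|\le R_1).\tag{10}$$

**(a)** Apply Lemma 5 to $u=-u_2\cdot(X+\mu+2\kappa)Y^2$. Since $(X+\mu+2\kappa)Y=X^2+2\kappa X+O(1)$, the term at infinity is $2\kappa p-pq(2+\tau)=p\Lambda$. Hence
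$$\theta=\frac1{p\Lambda}\sum\operatorname{Res}\frac{s'\,(X+\mu+2\kappa)\,Y}{s^2-m^2}.$$
A residue can occur only where $s^2=m^2$, and hence only at $X=\varepsilon$.

- If $p<p_c$, then $s(\varepsilon)>s_+>m$, so there is no pole.
- If $p=p_c$, the function is $O(|X-\varepsilon|^{-5/6})$, so there is no residue.
- If $p>p_c$ and $m>0$, then $s(\varepsilon)=m$. The residue is $(\varepsilon+\mu+2\kappa)Y(\varepsilon)/(2m)$.
- If $p>p_c$ and $m=0$, then $a_+=\varepsilon$ and $s^2\sim(X-\varepsilon)/\varepsilon$. The residue is $\frac12(\varepsilon+\mu+2\kappa)\sqrt{\varepsilon(\varepsilon-a_-)}$.

**(b)** For $p<p_c$, Lemma 5 applied to $u_2\cdot(X-a_\mp)$ gives $N_\pm=k_\pm/(s_\pm^2-m^2)$. By (6), (8) and (9),
$$\mathbb E_p[V]=\frac{H'(R_1)}{g'(R_1)}=\frac{2\tau}\Lambda\sum_\pm(\nu\pm r_1)\frac{N_\pm}{M_\pm}=\frac\tau\Lambda\sum_\pm\frac{\nu\pm r_1}{s_\pm(s_\pm^2-m^2)}.$$

**(c)** If $m>0$, then $F''(m)=4m/\tau$ at $p_c$. Hence $s_+-m\sim p_c-p$ and $\varepsilon-a_+\sim\frac{2m}\tau(p-p_c)^2$. If $m=0$, use $s_+\sim\frac23|\varepsilon|$ for $\varepsilon<0$. The prefactors are positive because $\nu>0$ and $\kappa+\varepsilon>0$. ∎

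## 5. Local asymptotics away from criticality

From now on $m=0$, so $\tau=1$ and $\kappa=\sqrt3$. At $\varepsilon=0$ and $R=R_1$ we have
$$a_+=0,\qquad a_-=-\ell_0,\qquad r_1=r_0:=\ell_0/4,\qquad \frac{\nu+r_1}{p\Lambda}=2\omega.$$

Put $z=\varepsilon-X$, $z_0=\varepsilon-c_+$ and $\ell=4r$. Then
$$\sigma^3+(z-\varepsilon)\sigma^2=z,\qquad D=-\partial_z(1/\sigma).\tag{11}$$
For any function $\Phi$,
$$\langle\Phi(z)(1\pm\cos\alpha)\rangle=\frac2\pi\int_0^1\Phi(z_0+\ell y)\Big(\frac{1-y}y\Big)^{\pm1/2}dy.\tag{12}$$

### Proof of Theorem 2(c)

Here $a_+<X_*$ and $A>0$ at $R_1$. By the implicit function theorem and Pringsheim's theorem, the series $\mu$, $\psi$ and $H$ converge beyond $R_1$. By (9), $M_+=0$, so $g'(R_1)=c_-'(R_1)=0$.

Take $\rho=R_1$ in (7). The steps have mean $1$ and variance $R_1^2|g''(R_1)|$, and $(h_j)$ is summable. The local central limit theorem gives
$$\mathbb P_p(V=n)\sim\frac{H'(R_1)}{\sqrt{2\pi|g''(R_1)|}}\,n^{-3/2}.$$
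By (8), at $R_1$,
$$H'=\frac{r(\nu+r)N_+}{p\Lambda}\,c_+',\qquad g''=\frac r{4p}\,\langle U''(1+\cos\alpha)^2\rangle\,(c_+')^2.$$

With $t=X-\varepsilon$, inverting $t=s^2(s+\varepsilon)/(1-s^2)$ gives
$$s^2=\frac t\varepsilon-\frac{t^{3/2}}{\varepsilon^{5/2}}+O(t^2),\qquad
\frac1s=\sqrt{\frac\varepsilon t}+\frac1{2\varepsilon}+\Big(\frac12-\frac3{8\varepsilon^2}\Big)\sqrt{\frac t\varepsilon}+O(t).$$
Apply Lemma 5 to $u_1''\cdot(X-a_-)^2$ and to $u_2\cdot(X-a_-)$. Only the residue at $a_+$ contributes, and
$$\langle U''(1+\cos\alpha)^2\rangle=-\frac3{\varepsilon^{5/2}\sqrt r},\qquad N_+=\frac{3-4\varepsilon^2+\varepsilon^3/r}{8\,\varepsilon^{5/2}\sqrt r}.$$
Finally, $s_-=2\cos(\frac13\arccos\varepsilon)$. Hence $r=(\varepsilon-a_-)/4=(s_-/2)^3$ and $\nu+r=\sqrt3+\varepsilon-r$. Substituting gives the result. ∎

### Proof of Theorem 2(a)

Let $\varepsilon<0$. Let $R_*$ be the supremum of those $R$ for which $\mu(R)<\infty$ and $c_+(R)<\varepsilon$. As above, $\mu$ converges beyond $R_1$, so $R_*>R_1$.

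**Step 1: $c_+(R_*)=\varepsilon$ and $g'(R_*)>0$.**

On $(-\infty,\varepsilon]$ define the continuous function $W=U-\tilde u_1$. It vanishes on $[a_-,a_+]$. Elsewhere it equals $s^2-s_3^2$, where $s_3$ is the third root of the cubic.

We have $s_3\in(0,s_+)$ on $(a_+,\varepsilon)$, and $s_3>s_-$ on $(-\infty,a_-)$. On both intervals $s$ is positive and increasing, while $s_3$ is positive and decreasing. Thus $W'>0$ there.

When $c_-<a_-$ and $a_+<c_+\le\varepsilon$, the function $u_1$ is analytic at $c_\pm$, so Lemma 5 produces no endpoint residues. It gives
$$\langle U\rangle=\langle W\rangle,\qquad r\langle U\cos\alpha\rangle=2p+r\langle W\cos\alpha\rangle,\qquad M_+=\langle W'(1+\cos\alpha)\rangle>0.\tag{13}$$

Also $M_--M_+=4\kappa\langle Q'\cos\alpha\rangle>0$, and $M_+(R_1)>0$ by (9). As long as $M_+>0$, formula (8) shows that $c_-$ decreases and $c_+$ increases. By (13), $M_+$ therefore has no first zero in $(R_1,R_*]$. So $M_+$, $M_-$, $A$ and $g'$ are positive up to and including $R_*$.

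If $c_+(R_*)<\varepsilon$, the implicit function theorem and Pringsheim's theorem would extend $\mu$ beyond $R_*$, contradicting the definition of $R_*$. This proves the claim. Put $g_*=g(R_*)>1$.

**Step 2: the singularity of $H'$.**

By (11), near $z=0$ the function $\sigma$ is analytic in $\sqrt z$, with $\sigma\sim\sqrt{z/|\varepsilon|}$. Hence, on the disc $|X+\kappa|\le\varepsilon+\kappa$, the function $U'$ is Hölder of exponent $1/2$, and
$$D=\tfrac12\sqrt{|\varepsilon|}\,z^{-3/2}+O(|z|^{-1/2}).$$

Let $R\to R_*$ within $|R|<R_*$. Since $\mu'(R_*)<\infty$, the function $\mu$ is Lipschitz on this disc. By (8), $c_+'(R)=c_+'(R_*)+O(|R_*-R|^{1/2})$, with $c_+'(R_*)>0$.

By (4), $\operatorname{Re}z_0\ge0$, so $|z_0+\ell y|\asymp|z_0|+y$. Then (12) gives
$$N_+=\frac{\sqrt{|\varepsilon|}}{\pi\sqrt r\,z_0}+O\Big(\log\frac1{|z_0|}\Big),\qquad N_-=O\Big(\log\frac1{|z_0|}\Big).$$
Inserting these in (8),
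$$H'(R)=\frac B{R_*-R}+O(|R_*-R|^{-1/2}),\qquad B=\frac{\sqrt{|\varepsilon|r}\,(\nu+r)}{\pi p\Lambda}\bigg|_{R=R_*}.$$

By the strict inequality in (4), $H'$ is bounded on the rest of the disc. The remainder thus lies in the Hardy space $H^1$. The Riemann–Lebesgue lemma gives $h_j\to B$ for $\rho=R_*$.

By Step 1, the steps in (7) have mean less than $1$, so $n-\Xi_n\to+\infty$ almost surely. Bounded convergence yields $\mathbb P_p(V=n)\sim Bn^{-1}g_*^{-n}$.

**Step 3: the limit $\varepsilon\uparrow0$.**

Both $\mu$ and $r$ increase on $[R_1,R_*]$, while $\mu+2r$ increases by only $\varepsilon-a_+\to0$. Therefore $c_-(R_*)-a_-\to0$ and $B\sim\omega b\sqrt{|\varepsilon|}$.

At $R_*$ we have $\langle W\rangle=0$, so we may put $I=\langle W\mathbf 1_{X>a_+}\rangle=-\langle W\mathbf 1_{X<a_-}\rangle$. By (13),
$$2p(g_*-1)=\tfrac12\langle W\cdot(X-c_-)\rangle\sim\tfrac12\ell_0I.$$
Integrate by parts, and note that $s_3$ and $s$ together sweep out $(0,|\varepsilon|)$. This gives
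$$I\sim\frac2{\pi\sqrt{\ell_0}}\int_{a_+}^\varepsilon\sqrt{\varepsilon-X}\,dW
=\frac4{\pi\sqrt{\ell_0}}\int_0^{|\varepsilon|}s^2\sqrt{\frac{|\varepsilon|-s}{1-s^2}}\,ds\sim\frac{64\,|\varepsilon|^{7/2}}{105\,\pi\sqrt{\ell_0}}.$$
Hence $g_*-1\sim\frac{32b}{105}|\varepsilon|^{7/2}$. ∎

## 6. The critical window

Set
$$L_\varepsilon(z)=\sigma\,\partial_z\sigma=\frac{1-\sigma^2}{3\sigma-2\varepsilon+2z}.$$
Then $U'=-2X-2L_\varepsilon$ and $D=L_\varepsilon/\sigma^3$.

**Lemma 7.** There is a constant $K_0$ such that, uniformly for small $|\varepsilon|$ and for $z$ in
$$\Omega_\varepsilon=\{|z|\le10,\ \operatorname{Re}z>K_0|\varepsilon|^3\}\cup(\zeta_\varepsilon/2,\,10],$$
we have
$$L_\varepsilon=O(|z|^{-1/3}),\qquad L_\varepsilon-L_0=O(|\varepsilon||z|^{-2/3}),\qquad |L_0'|+|D|=O(|z|^{-4/3}).$$
Moreover, if $\eta\to0$, $\varepsilon/\eta\to\xi$ and $z/\eta^3\to y\ne0$ with $z\in\Omega_\varepsilon$, then $\sigma/\eta\to\hat\sigma_\xi(y)$.

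*Proof.* For $z>0$, $\sigma$ is the unique positive root of the cubic (11). Fix a small $\delta>0$. On the set $\{\delta\le|z|\le10,\ \operatorname{Re}z\ge0\}$ it is a simple nonzero root, jointly analytic in $(z,\varepsilon)$. The bounds are immediate there.

Let $\Theta(a)$ be the solution of $\Theta^3-a\Theta^2=1$ that is analytic near $0$ with $\Theta(0)=1$. If $|z|\le\delta$ and $\operatorname{Re}z>K_0|\varepsilon|^3$ with $K_0$ large, then
$$\sigma=z^{1/3}\,\Theta\big((\varepsilon-z)z^{-1/3}\big).$$
This gives all the bounds in that region.

Finally, let $z$ be real with $\zeta_\varepsilon/2<z\le K_0|\varepsilon|^3$. From $\sigma^2(\sigma-\varepsilon)=z(1-\sigma^2)$ we get $\sigma>\max(\varepsilon,0)$ and $\sigma\ge cz^{1/3}$ for some $c>0$. Hence $0<L_\varepsilon\le1/\sigma$, which bounds $L_\varepsilon$ and $D$. The bound on $L_\varepsilon-L_0$ follows because $|\varepsilon|z^{-1/3}\ge K_0^{-1/3}$.

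The last assertion follows from the formula involving $\Theta$, or, for real $z$, from continuity of the positive root. ∎

**Lemma 8.** Consider sequences with $\eta\to0$, $\varepsilon/\eta\to\xi$ and
$$(R_1-R)/\eta^3\to\tfrac12r_0(\zeta-\zeta_\xi).$$
Assume one of the following.

(i) $|R|<R_1$ and $\varepsilon-c_+(|R|)>K_0|\varepsilon|^3$.

(ii) $\varepsilon=-\eta$, $R$ is real, and $\zeta>\zeta_{-1}/2$.

Then $z_0/\eta^3\to\zeta$ and
$$\frac{1-g(R)}{\eta^{7/2}}\to\Psi_\xi(\zeta),\qquad
\frac{g'(R)}{\eta^{1/2}}\to\frac{2b}{r_0}\mathcal M_\xi(\zeta),\qquad
\eta^{5/2}H'(R)\to\frac{2\omega b}{r_0}\mathcal N_\xi(\zeta),$$
the last limit provided $\zeta\neq0$. The conclusions also hold for real $R\le R_1$.

*Proof.* Join $R_1$ to $|R|$ along the real axis, and then to $R$ along a short circular arc. We first check that $z_0=O(\eta^3)$ on this path, and that $z_0+\ell y\in\Omega_\varepsilon$ for $0<y\le1$.

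For real $R\le R_1$ this follows from (10) and $z_0\ge\varepsilon-a_+$. On the arc it follows from (4), (10) and (i). In case (ii) with $R>R_1$, we have $c_+'\le2/r_1$ on $[R_1,R_*]$, because $M_+>0$ there. So $\zeta>\zeta_{-1}/2$ ensures that $R<R_*$ and $z_0>\zeta_\varepsilon/2$.

On the path, $\ell=\ell_0+O(\eta)$, so $|z_0+\ell y|\ge y$. By Lemma 7 and dominated convergence, $M_\pm$ tend to their values at $\varepsilon=0$, $R=r_0^2$. In particular $M_+\to0$ and $M_-/A\to2$. By (8), $dz_0/dR\to-2/r_0$, and therefore $z_0/\eta^3\to\zeta$.

By (12),
$$M_+=E(\ell)-2(\varepsilon-z_0)+\frac4\pi\int_0^1\big[L_0(\ell y)-L_\varepsilon(z_0+\ell y)\big]\sqrt{\frac{1-y}y}\,dy,$$
where
$$E(\ell)=\frac\ell2-\frac4\pi\int_0^1L_0(\ell y)\sqrt{\frac{1-y}y}\,dy.$$
The function $E$ is analytic near $\ell_0$. Also $E(\ell_0)=0$, since this is the critical value of $M_+$. So the first two terms in $M_+$ are $O(\eta)$.

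By Lemma 7, the bracket is
$$O\big(\min(y^{-1/3},\ \eta^3y^{-4/3}+\eta\,y^{-2/3})\big).$$
Substitute $y=\eta^3y'/\ell_0$ and apply dominated convergence. Doing the same for $N_+$ when $\zeta\ne0$, we obtain
$$\eta^{-1/2}M_+\to\frac4{\pi\sqrt{\ell_0}}\mathcal M_\xi(\zeta),\qquad \eta^{5/2}N_+\to\frac2{\pi\sqrt{\ell_0}}\mathcal N_\xi(\zeta),\qquad N_-=O(1).$$
Now (8) gives the limits of $g'$ and $H'$.

The argument for $g'$ applies to any sequence of points on the path, so that convergence is uniform along the path. Integrating it from $g(R_1)=1$ gives the limit of $1-g$. ∎

### Proof of Theorem 3(a)

Let $\eta=n^{-2/7}$ and $\varepsilon/\eta\to\xi$. Fix $K>\zeta_\xi+K_0|\xi|^3$. In (7), integrate over the circle $R=\rho e^{it}$ with
$$\rho=R_1-\tfrac12r_0(K-\zeta_\xi)\eta^3.$$
By Lemma 8, $z_0(\rho)/\eta^3\to K$, so condition (i) holds on this circle.

For $t=\eta^3y$ with $y$ fixed, Lemma 8 applies with $\zeta=K-2ir_0y$. It gives $g(R)^{-n}\to e^{\Psi_\xi(\zeta)}$, together with the limit of $\eta^{5/2}H'(R)$.

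We now dominate the integrand. Positivity of the coefficients and (5) give, for some $c>0$,
$$|H'(R)|\le H'(\rho)=O(\eta^{-5/2}),\qquad |g(R)|\ge g(\rho)+c(1-\cos t).$$
Thus $|g(R)|^{-n}$ is bounded on the circle. It is exponentially small in $n$ for $|t|\ge\delta$, for any fixed $\delta>0$.

Next consider any sequence with $\eta^3\ll|t|\ll1$. Apply Lemma 8 with $|t|^{1/3}$ in place of $\eta$, so that the limiting parameters are $0$ and $\zeta=\mp2ir_0$. Beta integrals give
$$\Psi_0(\zeta)=b_0\zeta^{7/6},\qquad b\,\mathcal N_0(\zeta)=\tfrac7{12}b_0\zeta^{-5/6}.\tag{14}$$
Hence
$$g(R)=1-b_0(2r_0|t|)^{7/6}\big(e^{\mp7\pi i/12}+o(1)\big).$$
Since $\cos(7\pi/12)<0$, there are $c,y_0,\delta>0$ such that, for large $n$,
$$|g(R)|^{-n}\le e^{-c|y|^{7/6}}\qquad\text{whenever } y_0\le|y|\le\delta\eta^{-3}.\tag{15}$$

Dominated convergence now applies in (7). We have $dR\sim-\frac12r_0\eta^3d\zeta$, the point $\zeta$ moves downwards as $t$ increases, and $\eta^{1/2}/n=n^{-8/7}$. Therefore
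$$n^{8/7}\,\mathbb P_p(V=n)\to f(\xi).$$
This holds along every sequence with $\varepsilon/\eta\to\xi$. So $f$ is continuous and the convergence is locally uniform.

It remains to show that $f>0$. As functions of $y$, both $H'(R)/H'(\rho)$ and $g(\rho)/g(R)$ are characteristic functions. By Lévy's continuity theorem, so are
$$\frac{\mathcal N_\xi(K-2ir_0y)}{\mathcal N_\xi(K)}\qquad\text{and}\qquad e^{\Psi_\xi(K-2ir_0y)-\Psi_\xi(K)}.$$
The second is infinitely divisible, being a limit of $n$-th powers. By Fourier inversion, $f(\xi)$ is a positive multiple of the density at $0$ of the convolution of these two laws.

By (15), the characteristic exponent of the second law is not $O(|y|)$. The associated Lévy process therefore has unbounded variation, and so has support $\mathbb R$ at every positive time [S, Theorem 24.10]. Its density at time $1/2$ is continuous by (15), and thus positive on a dense open set. Convolving this density with itself shows that the density at time $1$ is positive everywhere. Hence $f(\xi)>0$. ∎

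### Proof of Theorem 2(b)

Use (14) and substitute $t=b_0\zeta^{7/6}$. This turns the vertical line into a Hankel contour, and
$$f(0)=\frac{\omega b_0^{6/7}}2\cdot\frac1{2\pi i}\int t^{-6/7}e^t\,dt=\frac{\omega b_0^{6/7}}{2\Gamma(6/7)}.\qquad∎$$

### Proof of Theorem 3(b)

Take $\eta=-\varepsilon$. By (9), $M_+(R_1)\sim\frac43\sqrt{\eta/r_0}$, so $\mathcal M_{-1}(4/27)=2\pi/3>0$. For real $x$ near $0$, the equation $\Psi_{-1}(\zeta)=-x$ therefore has a unique solution $\zeta(x)$ near $4/27$.

Differentiating (6) gives $\mathbb E_p[Vg(R)^{V-1}]=H'(R)/g'(R)$. Lemma 8(ii) and monotonicity in $x$ then yield
$$\eta^3\,\mathbb E_p\big[Ve^{x\eta^{7/2}V}\big]\longrightarrow G(x):=\omega\,\frac{\mathcal N_{-1}(\zeta(x))}{\mathcal M_{-1}(\zeta(x))}$$
for all $x$ in a neighbourhood of $0$.

The left side is the moment generating function of a finite measure on $[0,\infty)$. These measures therefore converge, together with all their moments. Since $\mathcal N_{-1}$ is strictly decreasing and $\mathcal M_{-1}$ is increasing, $G$ is not constant. The limit measure is thus not concentrated at $0$, and
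$$\eta^{3+7(k-1)/2}\,\mathbb E_p[V^k]\to G^{(k-1)}(0)\in(0,\infty).\qquad∎$$
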